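\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{A polynomial comparison of the Bergman and Teichm\"uller metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $R$ be a Riemann surface of genus $g$ with $m$ punctures, and
suppose that its Teichm\"uller space $\T={\rm Teich}(R)$ has
dimension $n=3g-3+m\ge1$. Write $\|\cdot\|_B$, $\|\cdot\|_T$ for the
Bergman and Teichm\"uller metrics on $\T$, and $d_B$, $d_T$ for their
distances. For compact $R$, Chen [7] proved that the two metrics are
equivalent, with an unspecified constant depending on $g$; see also
Liu, Sun and Yau [15] and Yeung [22]. Explicit constants come from the
uniform squeezing property (cf. [8], [9], [23]). The Bers embedding
places $\T$ between two balls whose radii have ratio $3$, and one
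estimates separately the two extremal quantities whose quotient is the
Bergman metric. This costs a factor of at least $3^n$. The estimate of
the Bergman kernel by Hu and Miyachi [12] likewise has a gap of
$3^{2n}$. To our knowledge, all earlier upper bounds for
$\|\cdot\|_B/\|\cdot\|_T$ grow at least exponentially with the genus.
Using Schiffer variations and an $L^2$ extension from the diagonal of
the fibered square of the Bers fiber space, we obtain a quadratic
bound.

\bigskip

\textbf{Theorem 1.1.} \emph{There is an absolute constant $C$ such
that, for every $R$ and every tangent vector $v$ of ${\rm Teich}(R)$,
$$
\tfrac13\|v\|_T\le\|v\|_B\le Cn^2\|v\|_T .
$$}

The first inequality is a known consequence of Lu's inequality [16].
The new statement is the second. In this paper the constants
$C,C_1,c$, and those implied by $O(\cdot)$ and $\asymp$, are positive
and absolute. In particular they do not depend on $g$ or $m$.

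For the distances we can determine the exact order of growth.

\bigskip

\textbf{Theorem 1.2.} \emph{$(i)$ One has
$\frac13d_T\le d_B\le C\sqrt n\,(1+d_T)$ on $\T\times\T$.}

\emph{$(ii)$ If $d_B\le a\,d_T+b$ on $\T\times\T$ for some numbers
$a,b$, then $a\ge\sqrt{2n}$.}

\emph{$(iii)$ At every point of $\T$ there is a vector $v\ne0$ with
$\|v\|_B\ge\frac13\sqrt n\,\|v\|_T$.}

\bigskip

\textbf{Remark.} The best exponent of $n$ in Theorem 1.1 therefore
lies between $1/2$ and $2$. Theorem 1.2 suggests that it is $1/2$, but
we have not been able to prove this. The constant $\frac13$ has the
right order, since it cannot be replaced by a number larger than
$\sqrt2$ (see Section 5).

\section{A review of the Bers fiber space}

We fix notation and collect some known results. General references
are [4] and [20].

\bigskip

Put $\Delta_r=\{|\zeta|<r\}$, $\Delta=\Delta_1$ and
$\Delta^*=\{|\zeta|>1\}\cup\{\infty\}$. Choose $X\in\T$, a point
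$p\in X$, and a universal covering $\Delta\to X=\Delta/\Gamma$ sending
$0$ to $p$. Let $\mu$ be a Beltrami coefficient for $\Gamma$ which
vanishes on $\Delta^*$ and has $\|\mu\|_\infty<1$. Let
$w^\mu(\zeta)=\zeta+O(1/\zeta)$ be the quasiconformal map of the plane
with dilatation $\mu$, normalized at $\infty$. By the Ahlfors--Bers
theorem, $w^\mu\in C(\overline\Delta)$ and
$\partial_\zeta w^\mu\in L^2(\Delta)$ depend holomorphically on $\mu$.

Each $\mu$ represents a point $Y\in\T$, and the map $\mu\mapsto Y$ has
a local holomorphic section through every $\mu$. The least norm of a
representative of $Y$ is
$$
k(Y)=\tanh d_T(X,Y).
$$
The restriction $w_Y$ of $w^\mu$ to $\overline{\Delta^*}$, the Jordan
domain $\Omega_Y=w^\mu(\Delta)$, and the quasi-Fuchsian group
$\Gamma_Y=w^\mu\Gamma(w^\mu)^{-1}$ depend only on $Y$, and
$Y=\Omega_Y/\Gamma_Y$. The function $w_Y(\zeta)$ is continuous in
$(Y,\zeta)$ and holomorphic in $Y$. The classical covering theorem for
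univalent functions on $\Delta^*$ gives
\begin{equation}\label{cover}
\Omega_Y\subset\Delta_2,\qquad
\{|u|>4\}\subset w_Y(\{|\zeta|>2\}).
\end{equation}

The cotangent space at $Y$ is the space $Q(Y)$ of integrable
holomorphic quadratic differentials. We write its elements as
$\phi(z)dz^2$ on $\Omega_Y$. The Teichm\"uller metric is dual to
$\|\phi\|_T=\int_Y|\phi|$. It is complete, and by Royden's theorem it
equals the Kobayashi metric, normalized to be $|dt|/(1-|t|^2)$ on
$\Delta$.

Let $P\cong{\bf C}^n$ be the space of holomorphic quadratic
differentials $\psi$ for $\Gamma$ on $\Delta^*$ with
$\|\psi\|_P=\sup(|\zeta|^2-1)^2|\psi|<\infty$, and let $P_r$ be its
open ball of radius $r$. The \emph{Bers embedding} sends $Y$ to the
Schwarzian derivative $S(w_Y)$. It identifies $\T$ with a pseudoconvex
domain in $P$, and $X$ with $0$. The theorems of Nehari and
Ahlfors--Weill give
\begin{equation}\label{balls}
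P_2\subset\T\subset P_6,\qquad
P_{2r}\subset\T_r:=\{Y:k(Y)<r\}\quad(0<r\le1).
\end{equation}

The \emph{Bers fiber space} and its fibered square are
$$
\F=\{(Y,z):z\in\Omega_Y\},\qquad
\G=\{(Y,z,z'):z,z'\in\Omega_Y\}.
$$
On $\F$ we set
$$
\delta(Y,z)={\rm dist}(z,\partial\Omega_Y)
=\min_{|\zeta|=1}|z-w_Y(\zeta)|.
$$
The function $-\log\delta$ is continuous and is a maximum of
pluriharmonic functions, so it is plurisubharmonic (psh). It follows
that $\F$ and $\G$ are bounded pseudoconvex domains.

\bigskip

For a bounded domain $D$, let $A^2(D)$ be the space of square
integrable holomorphic functions, and let
$K_D(x)=\sup\{|f(x)|^2:f\in A^2(D),\ \|f\|_2\le1\}$. We abbreviate
$K_\T$ to $K$. The Bergman metric $\partial\bar\partial\log K$
satisfies
\begin{equation}\label{ext}
\|v\|_B^2=K(X)^{-1}\sup\{|\partial f(v)|^2:
f\in A^2(\T),\ \|f\|_2\le1,\ f(X)=0\}
\end{equation}
for $v\in T_X\T$. The next lemma is the monotonicity principle of
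B\l ocki and Lempert (cf. [5] and Section 2 of [3]). A form of it was
applied to $\T$ in [12].

\bigskip

\textbf{Lemma 2.1.} \emph{For $0<r\le1$ one has
$K_{\T_r}(X)\le r^{-2n}K(X)$.}

\bigskip

\emph{Proof.} By Krushkal [14] and Miyachi [19], $\log k$ is the
pluricomplex Green function of $\T$ with pole $X$. Hence
$\{(\tau,Y)\in{\bf C}\times\T:\log k(Y)<{\rm Re}\,\tau\}$ is
pseudoconvex. Berndtsson's theorem [2] says that the logarithm of the
Bergman kernel of the slices of a pseudoconvex domain is psh.
Therefore $\log K_{\T_{e^t}}(X)+2nt$ is a convex function of $t$. By
(\ref{balls}) it is bounded above as $t\to-\infty$, so it is
nondecreasing. \hfill$\Box$

\section{Schiffer variations}

For $(Y,z)\in\F$, define $V_z(Y)\in T_Y\T$ by
$$
\langle\phi,V_z(Y)\rangle=\phi(z),\qquad\phi\in Q(Y).
$$
Up to a constant factor, this is Schiffer's interior variation at $z$
(cf. [10]). For fixed $z$ it is a vector field on the open set
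$\{Y:z\in\Omega_Y\}$ only. Let $N=N(p)$ be the largest number of
points that a $\Gamma$-orbit has in $\Delta_{1/2}$.

\bigskip

\textbf{Lemma 3.1.} \emph{The vector $V_z(Y)$ depends holomorphically
on $(Y,z)\in\F$, and $\|V_z(Y)\|_T=O(N\delta(Y,z)^{-6})$.}

\bigskip

\emph{Proof.} Write $\delta=\delta(Y,z)\le2$, and let $D$ be the disc
with center $z$ and radius $\delta/2$. We first show that a
$\Gamma_Y$-orbit has $O(N\delta^{-4})$ points in $D$.

Fix $z_1\in D$. Suppose that $\gamma(u)=(a_1u+a_2)/(a_3u+a_4)$, of
determinant $1$, belongs to $\Gamma_Y$, and that $\gamma(z_1)\in D$.
Koebe's one-quarter theorem, applied to $\gamma$ and $\gamma^{-1}$,
gives $1/12\le|\gamma'(z_1)|\le12$. Thus $j=a_3z_1+a_4$ satisfies
$|j|\asymp1$. The pole of $\gamma$ is outside $\Omega_Y$, so
$|a_3|\le2|j|/\delta$. The identities
$$
a_4=j-a_3z_1,\qquad a_1=a_3\gamma(z_1)+1/j,\qquad
a_2=j\gamma(z_1)-a_1z_1
$$
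show that all four coefficients are $O(1/\delta)$. Hence the spherical
derivative of $\gamma$ is everywhere at least $c\delta^2$. If
$W=\{|u|>4\}$, it follows that $\gamma(W)$ has spherical area at least
$c\delta^4$. By (\ref{cover}) and reflection in the unit circle, no
point lies in more than $N$ of the sets $\gamma(W)$,
$\gamma\in\Gamma_Y$. So there are $O(N\delta^{-4})$ such $\gamma$, as
claimed.

The mean value inequality now gives the norm estimate:
$$
|\phi(z)|\le\frac4{\pi\delta^2}\int_D|\phi|
=O(N\delta^{-6})\|\phi\|_T .
$$
It also gives
$$
\sum_{\gamma\in\Gamma_Y}|\gamma'(z)|^2
\le\frac4{\pi\delta^2}\sum_{\gamma\in\Gamma_Y}{\rm area}(\gamma D)
=O(N\delta^{-6}).
$$
For $1<|\zeta|<\infty$, the formula for the derivative of the Bers
embedding shows that the derivative of $Y\mapsto S(w_Y)(\zeta)$ along
$V_z(Y)$ is
$$
-\frac6\pi\,w_Y'(\zeta)^2\sum_{\gamma\in\Gamma_Y}
\frac{\gamma'(z)^2}{(\gamma(z)-w_Y(\zeta))^4}.
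$$
The terms are holomorphic on $\F$ and the sum of their moduli is
locally bounded, so the sum is holomorphic. Since the evaluations
$\psi\mapsto\psi(\zeta)$ span the dual of $P$, the lemma follows.
\hfill$\Box$

\bigskip

\textbf{Proposition 3.2.} \emph{Let $f\in A^2(\T)$ and $f(X)=0$. There
is a holomorphic function $h$ on $\F$ such that
$$
h(X,0)=\partial f(V_0(X)),\qquad
\int_\F|h|^2\delta^{15}=O(N^2\|f\|_2^2).
$$}

\emph{Proof.} Write $V_z=\sum V_z^j\,\partial/\partial t_j$ in linear
coordinates on $P$, and set
$$
h=\sum_{j=1}^n\frac{\partial(fV_z^j)}{\partial t_j}.
$$
This function is holomorphic on $\F$ and has the required value at
$(X,0)$.

Fix $z$ and $0<\epsilon\le1$, and let
$U=\{Y:z\in\Omega_Y,\ \delta(Y,z)>\epsilon\}$. By (\ref{cover}) and
the Schwarz lemma,
$$
|w_Y(\zeta)-w_{Y'}(\zeta)|\le2d_T(Y,Y'),\qquad|\zeta|=1 .
$$
Thus, if $Y'$ is within Teichm\"uller distance $\epsilon/4$ of a point
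of $U$, then $z\in\Omega_{Y'}$ and $\delta(Y',z)>\epsilon/2$. In
particular $\|V_z(Y')\|_T=O(N\epsilon^{-6})$. As $d_T$ is complete,
the flow $\Phi_t:U\to\T$ of $V_z$ is defined for all complex times
$|t|<2\tau$, where $\tau=c\epsilon^7/N$. It is holomorphic in $(t,Y)$,
and each $\Phi_t$ is injective. Therefore
$f_t=(f\circ\Phi_t)\det\Phi_t'$ satisfies
$\int_U|f_t|^2\le\|f\|_2^2$. The $t$-derivative of $f_t$ at $0$ is
$h(\cdot,z)$, so Cauchy's formula on $|t|=\tau$ yields
$$
\int_U|h(\cdot,z)|^2\le\tau^{-2}\|f\|_2^2
=O(N^2\epsilon^{-14}\|f\|_2^2).
$$
Integrating over $z\in\Delta_2$, we see that the set
$\{\epsilon<\delta\le2\epsilon\}$ contributes
$O(N^2\epsilon\|f\|_2^2)$ to $\int_\F|h|^2\delta^{15}$. Now sum over
$\epsilon=1,\frac12,\frac14,\dots$ \hfill$\Box$

\bigskip

Finally we relate these variations to the Teichm\"uller norm. Let
$\rho$ be the density of the metric of curvature $-1$ on $X$, and let
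$\iota$ be the minimum of $1$ and the injectivity radius.

\bigskip

\textbf{Lemma 3.3.} \emph{One has $N(p)=O(1/\iota(p))$. Moreover, for
$\phi\in Q(X)$,
$$
\|\phi\|_T=O(n)\,\sup_X\,\iota\rho^{-2}|\phi| .
$$}

\emph{Proof.} Cover $\Delta_{1/2}$ by $O(1)$ sets whose hyperbolic
diameter is less than the Margulis constant. The points of an orbit in
one such set have the form $\gamma^j(z)$, with $z$ one of them and
$\gamma\ne1$ a fixed element of $\Gamma$. Let $d$ be the hyperbolic
distance and put $\sigma_j(z)=\sinh(d(z,\gamma^jz)/2)$. Then
$\sigma_j\ge|j|\sigma_1$, and $\log\sigma_1$ is $1$-Lipschitz. Hence
$|j|=O(1/\sigma_1(0))=O(1/\iota(p))$, which proves the first
assertion.

Use a coordinate $x+iy$ with $x\in{\bf R}/{\bf Z}$ around each simple
closed geodesic of length $l\le1$ and around each cusp. In the first
case consider the annulus $1\le y\le\pi/l-1$, with $\rho=l/\sin(ly)$.
In the second consider $y\ge1$, with $\rho=1/y$. By the collar theorem
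(cf. Chapter 4 of [6]), these annuli are embedded and there are $O(n)$
of them. Moreover $\iota\asymp\rho$ on each of them, and
$\iota\asymp1$ outside their union.

Suppose that $\iota\rho^{-2}|\phi|\le1$. Since $X$ has area $O(n)$,
the complement of the annuli contributes $O(n)$ to $\|\phi\|_T$. On
each annulus $|\phi|=O(\rho)$. Split the Fourier series of $\phi$ in
$x$ as $\phi_0+\phi_++\phi_-$, according to the sign of the frequency.
Parseval's identity at $y=1$ gives
$$
\int_0^1|\phi_+(x+iy)|\,dx=O(e^{-2\pi(y-1)}).
$$
In a cusp $\phi_0=\phi_-=0$. In a collar, $\phi_-$ is estimated in the
same way from the other end, and the circle $y=\pi/(2l)$ gives
$|\phi_0|=O(l)$. So each annulus contributes $O(1)$. \hfill$\Box$

\section{Extension from the diagonal}

The function $h$ of Proposition 3.2 is defined on $\F$ and may grow
near the boundary. We want a function on $\T$ with the same value at
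the base point. We cannot restrict to $z=0$, since $0$ need not lie in
$\Omega_Y$. Instead we first remove the weight $\delta^{15}$ by adding
a second fiber variable, and then integrate over both fiber variables.
The tool is Ohsawa's extension theorem with negligible weights, with
the optimal constant of Guan and Zhou. What matters here is that the
constant does not depend on the dimension.

\bigskip

\textbf{Theorem.} (cf. [21] and Theorem 1.1 in [11]) \emph{Let $D$ be
a bounded pseudoconvex domain, $\xi$ one of the coordinates, and
$D'=D\cap\{\xi=0\}$. Let $\varphi$ and $\theta$ be psh on $D$, with
$|\xi|^2e^\theta\le1$. Every holomorphic function $h$ on $D'$ has a
holomorphic extension $G$ to $D$ with
$$
\int_D|G|^2e^{-\varphi}\le\pi\int_{D'}|h|^2e^{-\varphi-\theta},
$$
provided that the right side is finite.}

\bigskip

\textbf{Proposition 4.1.} \emph{Let $s\ge0$ be an integer. Every
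holomorphic function $h$ on $\F$ satisfies
$$
|h(X,0)|^2\le(s+1)\,64^{s+1}(n+2)^2\,K(X)\int_\F|h|^2\delta^{s+1}.
$$}

\emph{Proof.} Denote the integral by $I$. We may assume it is finite.

\medskip

\emph{Step 1: removing the weight.} For $(Y,z,z')\in\G$ and
$|\zeta|=1$, put $a=w_Y(\zeta)$ and
$$
q_\zeta=\left(\sqrt{z-a}+\sqrt{z'-a}\right)^2
=(z-a)\left(1+\exp\frac12\int_z^{z'}\frac{du}{u-a}\right)^2 .
$$
Both roots are values of one branch of $\sqrt{u-a}$ on the simply
connected domain $\Omega_Y$, and the path of integration lies in
$\Omega_Y$. The second expression shows that $q_\zeta$ is holomorphic
on $\G$ and jointly continuous in all the variables. It has no zeros:
$q_\zeta=0$ would force $z=z'$, and then $q_\zeta=4(z-a)\ne0$. Hence
$$
\theta=\max_{|\zeta|=1}\left(-\log|16q_\zeta|\right)
$$
is a continuous psh function on $\G$. By (\ref{cover}),
$$
|z'-z|^2/|q_\zeta|=\left|\sqrt{z-a}-\sqrt{z'-a}\right|^2\le16 .
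$$
Thus $|z'-z|^2e^\theta\le1$ on $\G$. On the diagonal $\{z'=z\}\cong\F$
we have $e^{-\theta}=64\delta$.

Apply the extension theorem in the coordinates $(Y,z,\xi)$, where
$\xi=z'-z$, with $\varphi=s\theta$. We obtain a holomorphic function
$G$ on $\G$ with $G(Y,z,z)=h(Y,z)$, such that $H=(z'-z)^sG$ satisfies
\begin{equation}\label{H}
\int_\G|H|^2\le\int_\G|G|^2e^{-s\theta}\le\pi\,64^{s+1}I .
\end{equation}

\emph{Step 2: integrating over the fibers.} Let $\mu$ represent $Y$,
and write $w=w^\mu$. For $u\in A^2(\Omega_Y\times\Omega_Y)$ consider
the Faber-type coefficient
\begin{equation}\label{L}
L_Y(u)=\frac{s+1}{\pi^2}\int_{\Delta\times\Delta}
u(w(\zeta),w(\zeta'))\,w_\zeta(\zeta)\,w_\zeta(\zeta')\,
\overline{\zeta'}^{\,s}.
\end{equation}
The Jacobian of $w$ is $|w_\zeta|^2(1-|\mu|^2)$, so the
Cauchy--Schwarz inequality gives
\begin{equation}\label{Lnorm}
|L_Y(u)|^2\le\frac{s+1}{\pi^2}\,(1-\|\mu\|_\infty^2)^{-2}\|u\|_2^2 .
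\end{equation}

The functional $L_Y$ does not depend on $\mu$. Indeed, suppose that
$u=U_1'(z)U_2'(z')$ with polynomials $U_1,U_2$. Then (\ref{L}) factors
into integrals of the form
$\int_\Delta\partial_\zeta(U_i\circ w)\,\bar\zeta^j$. By Stokes'
theorem these depend only on $w|_{\partial\Delta}$. Such products span
a dense subspace, because polynomials are dense in the Bergman space
of a Jordan domain. Consequently we may replace $\|\mu\|_\infty$ by
$k(Y)$ in (\ref{Lnorm}).

For almost every $Y$ we can define $F(Y)=L_Y(H(Y,\cdot,\cdot))$. By
(\ref{H}) and (\ref{Lnorm}),
\begin{equation}\label{F}
\int_\T|F|^2(1-k^2)^2\le\frac{s+1}\pi\,64^{s+1}I .
\end{equation}
We claim that $F$ agrees almost everywhere with a holomorphic
function. Near any point choose a holomorphic section $Y\mapsto\mu_Y$
with $\sup_Y\|\mu_Y\|_\infty<1$. For $r<1$, define $F_r(Y)$ by
(\ref{L}), with $\mu=\mu_Y$, $u=H(Y,\cdot,\cdot)$, and
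$\Delta_r\times\Delta_r$ as the domain of integration. Then $F_r$ is
holomorphic, by the holomorphic dependence of $w$ and $w_\zeta$ on
$\mu$. It also obeys the bound (\ref{Lnorm}). By dominated
convergence, $F_r\to F$ in $L^2$ as $r\to1$. This proves the claim,
and shows that the convergence to the holomorphic representative is
locally uniform.

Near $X$ we take a section with $\mu_X=0$. Then
$F_r(X)=r^{2s+4}G(X,0,0)$, and hence $F(X)=h(X,0)$.

\medskip

\emph{Step 3: evaluating at $X$.} By Lemma 2.1, for $0<r<1$,
$$
|F(X)|^2\le K_{\T_r}(X)\int_{\T_r}|F|^2
\le\frac{K(X)}{r^{2n}(1-r^2)^2}\int_\T|F|^2(1-k^2)^2 .
$$
Take $r^2=n/(n+2)$. Then $r^{-2n}\le e^2$ and
$(1-r^2)^{-2}=(n+2)^2/4$. Since $e^2<4\pi$, the proposition follows
from (\ref{F}). \hfill$\Box$

\section{Proofs of Theorems 1.1 and 1.2}

\emph{Proof of Theorem 1.1.} Fix $X\in\T$. Let $f\in A^2(\T)$ satisfy
$\|f\|_2\le1$ and $f(X)=0$, and put
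$$
\phi=K(X)^{-1/2}\,\partial f(X)\in Q(X).
$$
Regard $f$ as the coefficient of an $n$-form. A change of coordinates
then multiplies $\phi$ by a number of modulus one. In particular,
$|\phi|$ does not depend on the point $p$ chosen in Section 2.
Proposition 3.2 and Proposition 4.1, with $s=14$, give
$$
4\,(\rho^{-2}|\phi|)(p)=|\phi(0)|=K(X)^{-1/2}|h(X,0)|=O(nN(p)).
$$
This holds for every $p\in X$, so Lemma 3.3 yields
$\|\phi\|_T=O(n^2)$. By (\ref{ext}), $\|v\|_B=O(n^2)\|v\|_T$ for all
$v\in T_X\T$.

For the lower bound, choose $\kappa\in A^2(\T)$ with $\|\kappa\|_2=1$
and $|\kappa(X)|^2=K(X)$. Given $v\in T_X\T=P$, take a linear
functional $\ell$ on $P$ of norm $1$ with $\ell(v)=\|v\|_P$. By
(\ref{balls}), the function $\ell\kappa/6$ is admissible in
(\ref{ext}), and $\|v\|_T\le\|v\|_P/2$. Hence
$\|v\|_B\ge\|v\|_P/6\ge\|v\|_T/3$. \hfill$\Box$

\bigskip

For Theorem 1.2 we need a lower bound, independent of $R$, for the
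distance from a Teichm\"uller ball to the Bers boundary. We follow the
univalence argument of Martio and Sarvas [17] and keep track of the
constants.

\bigskip

\textbf{Lemma 5.1.} \emph{Let $\Lambda\ge1$. If
$k(Y)\le(\Lambda-1)/(\Lambda+1)$ and $\|\psi\|_P<e^{-C_1\Lambda^2}$,
then $Y+\psi\in\T$.}

\bigskip

\emph{Proof.} By \v Zuravlev's theorem [24], $\T$ is a component of
the interior of the set of Schwarzians in $P$ of univalent maps. So it
suffices to show that a meromorphic function $F$ on $\Delta^*$ with
$S(F)=S(w_Y)+\psi$ separates any two given points.

Let $w$ be a $\Lambda$-quasiconformal extension of $w_Y$. After
composing with M\"obius maps, we may replace $\Delta^*$ by the upper
half plane and assume that $w(\infty)=\infty$. We may also assume that
the two points are $iy_0$ and $i$, where $0<y_0<1$. With
$\epsilon=\|\psi\|_P$, we then have $|\psi(iy)|\le\epsilon/(4y^2)$.
The quasisymmetry of $w$ (cf. Chapter 3 of [1]) gives
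$$
\frac{|w(x)-w(a)|}{|w(x')-w(a)|}
\le A_0\left|\frac{x-a}{x'-a}\right|^{1/\Lambda}
\quad\mbox{for }0<|x-a|\le|x'-a|,\qquad A_0=e^{C\Lambda^2}.
$$

For $y_0<y\le1$, let $E(y)=|w(iy)-w(iy_0)|$, and let $\sigma(y)$ be
the length of the arc $w([iy_0,iy])$. Apply the maximum and minimum
principles to the zero-free function $(w(x)-w(iy))/(x-iy)$ on the disc
$|x-iy|\le y-y_0$. This gives
$$
E(y)/A_0\le(y-y_0)|w'(iy)|\le A_0E(y).
$$
Using quasisymmetry once more, and writing $A=\Lambda A_0^3$, we get
\begin{equation}\label{arc}
\sigma(y)\le A_0\int_{y_0}^y\frac{E(t)\,dt}{t-y_0}
\le\Lambda A_0^2E(y)\le Ay|w'(iy)|.
\end{equation}
For $C_1$ large enough, the hypothesis implies $\epsilon<A^{-3}$. Put
$\eta=\epsilon A^2/4$, so that $4\eta A<1$.

Let $G=F\circ w^{-1}$, and parametrize the arc $w([iy_0,i])$ by
$\sigma\in[0,L]$, where $L=\sigma(1)$. By (\ref{arc}),
$|S(G)|\le\eta/\sigma^2$ along the arc. Composing $G$ with a M\"obius
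map, we may assume that $G'=1$ and $G''=0$ at $w(i)$. The function
$\beta=G''/G'$ satisfies $\beta'=S(G)+\beta^2/2$. If the bound
$|\beta|\le2\eta/\sigma$ holds on $(\sigma_0,L]$, then integration
gives $|\beta|\le(\eta+2\eta^2)/\sigma_0<2\eta/\sigma_0$ at
$\sigma_0$. By continuity the bound holds on $(0,L]$, and $G$ has no
pole there. Therefore $|G'-1|\le(L/\sigma)^{2\eta}-1$, and
$$
\int_0^L|G'-1|\,d\sigma\le\frac{2\eta L}{1-2\eta}
\le4\eta A\,E(1)<E(1).
$$
It follows that $G(w(i))\ne G(w(iy_0))$. \hfill$\Box$

\bigskip

\emph{Proof of Theorem 1.2.} $(i)$ The lower bound follows from
Theorem 1.1. For the upper bound, let $r$ be smaller than a suitable
absolute constant. Put $\Lambda=(|\log r|/C_1)^{1/2}\ge2$ and
$r'=(\Lambda-1)/(\Lambda+1)$. If $\|\psi\|_P<r$, then
$\T_{r'}+\psi\subset\T$ by Lemma 5.1. Thus
$K(\psi)\le K_{\T_{r'}}(0)$, and Lemma 2.1 gives
\begin{equation}\label{mod}
\log K(\psi)-\log K(0)\le2n\log(1/r')\le Cn|\log r|^{-1/2}.
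\end{equation}

Let $\Psi:\Delta\to\T$ be holomorphic and $B(t)=\|\Psi'(t)\|_B$. For
$a\in\Delta_{1/2}$, use the Bers embedding based at $X=\Psi(a)$. The
Schwarz lemma gives $\|\Psi(t)\|_P\le12|t-a|$ for $|t-a|<1/2$, and the
Laplacian of $\log K\circ\Psi$ is $4B^2$. Jensen's formula and
(\ref{mod}) imply, for $r$ below an absolute constant,
$$
\int_{|t-a|<r}B^2\log\frac r{|t-a|}=O(n|\log r|^{-1/2}).
$$
Apply this with $\sqrt r$ in place of $r$. We find an absolute
constant $r_0<1/2$ such that
$\int_{|t-a|<r}B^2=O(n|\log r|^{-3/2})$ for $r\le r_0$. By the
Cauchy--Schwarz inequality,
$$
\int_{r^2<|t-a|<r}\frac B{|t-a|}=O(\sqrt n\,|\log r|^{-1/4}).
$$
Summing over $r=r_0^{2^j}$, $j\ge0$, we obtain
$$
\int_0^{2\pi}\!\!\int_0^{r_0}B(a+re^{i\vartheta})\,dr\,d\vartheta
=O(\sqrt n).
$$

For $a\in\Delta_{r_0/2}$, it follows that the mean of
$d_B(\Psi(a),\Psi(t))$ over $t\in\Delta_{r_0/2}$ is $O(\sqrt n)$. By
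the triangle inequality, $\Psi(\Delta_{r_0/2})$ has Bergman diameter
$O(\sqrt n)$. Taking for $\Psi$ a Teichm\"uller disc, we conclude that
$d_B=O(\sqrt n)$ whenever $d_T\le r_0/4$. Subdividing a Teichm\"uller
geodesic proves $(i)$.

\medskip

$(ii)$ Let ${\bf H}$ be the upper half plane and
${\bf i}=(i,\dots,i)$. Maskit's coordinates (cf. [13], [18]) realize
$\T$ as a domain in ${\bf H}^n$ which contains a translate of
${\bf H}^n$. By dilation we get, for every $\epsilon>0$, a model
$D_\epsilon$ of $\T$ with
$$
{\bf H}^n+\epsilon{\bf i}\subset D_\epsilon\subset{\bf H}^n .
$$
The Bergman kernel and the supremum in (\ref{ext}) are both monotone
under inclusion. So, as $\epsilon\to0$, the Bergman metric of
$D_\epsilon$ converges locally uniformly to the complete metric
$\sum|d\tau_j|^2/(2({\rm Im}\,\tau_j)^2)$ on ${\bf H}^n$. In this
metric the points ${\bf i}$ and $e^{2L}{\bf i}$, $L>0$, are at
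distance $\sqrt{2n}\,L$. Any path joining them must reach the boundary
of the compact ball of that radius about ${\bf i}$. Hence the lower
limit of their Bergman distances in $D_\epsilon$ is at least
$\sqrt{2n}\,L$. Their Kobayashi distances tend to $L$, again by
monotonicity. Thus $\sqrt{2n}\,L\le aL+b$ for all $L$, which proves
$(ii)$.

In the same limit, $\|v\|_B/\|v\|_T\to\sqrt2$ for
$v=\partial/\partial\tau_1$ at ${\bf i}$. This justifies the last
assertion of the remark in Section 1.

\medskip

$(iii)$ Choose linear coordinates $t_1,\dots,t_n$ on $P=T_X\T$ which
are orthonormal for the Bergman metric at $X$. Let $\kappa$ be as in
the proof of Theorem 1.1. Testing (\ref{ext}) with
$t_j\kappa/\|t_j\kappa\|_2$ gives $\|t_j\kappa\|_2\ge1$, so
$$
\int_\T(|t_1|^2+\dots+|t_n|^2)\,|\kappa|^2\ge n .
$$
Since $\|\kappa\|_2=1$, some point $v\in\T\subset P_6$ has
$\sum|t_j(v)|^2\ge n$. As a tangent vector at $X$, it satisfies
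$\|v\|_B\ge\sqrt n$ and $\|v\|_T\le\|v\|_P/2\le3$. \hfill$\Box$

\end{document}
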